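\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\sub{\sigma_{\rm sub}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A plane wave proof of the trace formula for transversally elliptic
operators on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The aim of this paper is to give an elementary proof of Kordyukov's trace
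formula \cite{K} for transversally elliptic operators on a compact foliated
manifold. We begin with the classical result that it extends.

If $P$ is a positive elliptic pseudodifferential operator of first order on a
closed manifold, then $\tr e^{itP}$ is a distribution in $t$. The work of Colin
de Verdi\`ere and Chazarain \cite{CdV73,Chaz} places its singularities among
the periods of the bicharacteristic flow. At a period where the flow is clean,
Duistermaat and Guillemin \cite{DG} obtained a full expansion and a geometric
formula for its leading term. In \cite{K} this is extended to $P=\sqrt A$, where
$A$ need only be elliptic in the directions conormal to a foliation. The trace
is regularized by a leafwise smoothing operator $R(k)$, and the relevant
trajectories are those that close up to holonomy.

The proof in \cite{K}, the only one known to us, has two parts. The first
replaces $\sqrt A$, which need not be pseudodifferential, by an elliptic
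operator. It uses the complex powers and the transversal calculus of
\cite{noncom}, together with a theorem of Egorov type. The second uses the global
theory of Fourier integral operators: the Maslov bundle, the clean composition
theorem, a reduction lemma from \cite{GU} and the symbol computation of
\cite{DG}.

The proof below uses none of these results. We write $R(k)$ as a superposition
of rank one operators built from plane waves $be^{iy\eta}$, where $y$ is the
transverse coordinate. Each wave is followed separately by geometric optics for
the equation $(\partial_t^2+A)u=0$. The spectral theorem shows that an
approximate solution with positive time frequency evolves by $e^{itP}$, so
nothing has to be known about the structure of $\sqrt A$. The phases remain
constant along the leaves, so the leaf variables enter only as parameters. The
trace thus becomes an oscillatory integral in time and the transverse variables,
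which is evaluated by stationary phase. The formula of \cite{DG} is obtained
along the way, as the case of a foliation by points.

Several of the ideas have a history. Proofs of elliptic trace formulas without
the global calculus were given by Combescure, Ralston and Robert \cite{CRR},
with coherent states, and by Colin de Verdi\`ere \cite{CdV07}, with the
Schr\"odinger equation. Geometric optics and the passage through caustics by
Fourier transform go back to Lax and Maslov \cite{Lax,MF}. Working with the
second order equation in order to avoid a square root is a classical device;
see \cite{MMN} and \cite[Appendix A]{CdV22} for sub-Laplacians. Generating
functions are used to describe the Maslov factor in \cite{DG,K}, and our
elementary operators are a factorized form of those in \cite{noncom}. What we
add is a way of combining these ideas that gives the whole foliated theorem
directly. The computation also corrects two constants in its printed statement
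(Remark~\ref{r:constants}).

\section{Preliminaries and main results}
Throughout, $(M,\cF)$ is a closed foliated manifold with leaves of dimension $p$
and codimension $q\ge1$. Operators act on half-densities, and $(\cdot,\cdot)$ is
the inner product of $L^2(M)$. Foliated coordinates are written
$(x,y)\in\RR^p\times\RR^q$, with plaques $y={\rm const}$ and dual variables
$(\xi,\eta)$. The punctured conormal bundle $\pi:\tilde N^*\cF\to M$ is
$\{\xi=0,\ \eta\ne0\}$, and we write its points as $\nu=(x,z)$ with
$z=(y,\eta)$. The sets $z={\rm const}$ define a foliation $\cF_N$ with the
transverse symplectic form $\omega=dy\wedge d\eta$.

The hypotheses are those of \cite{K}.
\medskip\par
(A1) $A$ is a classical pseudodifferential operator of order two whose principal
symbol $a$ is positive and holonomy invariant on $\tilde N^*\cF$. That is,
$a(x,y,0,\eta)=\sigma_P(y,\eta)^2$ in every foliated chart, with $\sigma_P>0$.
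\medskip\par
(A2) On smooth half-densities, $A$ is essentially self-adjoint and $A\ge0$.
\medskip\par
Put $P=\sqrt A$. The {\bf transverse bicharacteristic flow} $f_\tau$ is the
Hamiltonian flow of $\sqrt a$ restricted to $\tilde N^*\cF$, with the sign
convention
\begin{equation}\label{e:flow}
\dot x=-\partial_\xi\sqrt a\,\big|_{\xi=0},\qquad
\dot y=-\partial_\eta\sigma_P,\qquad \dot\eta=\partial_y\sigma_P .
\end{equation}
It commutes with dilations and preserves $\sigma_P$ and, by Euler's identity,
the form $\eta\,dy$. The last two equations do not contain $x$. Hence, in
foliated charts at the two ends of a trajectory, we have locally
\begin{equation}\label{e:triangular}
f_\tau(x,z)=(X_\tau(x,z),\Phi_\tau(z)),
\end{equation}
where $\Phi_\tau$ is symplectic and $\partial_xX_\tau$ is invertible. With
$\sub(A)$ the subprincipal symbol of $A$, set
\[
\sub(P)=\frac{\sub(A)}{2\sigma_P},\qquad
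S_\tau(\nu)=\int_0^\tau\sub(P)(f_r\nu)\,dr .
\]

Let $G$ be the holonomy groupoid, that is, the set of leafwise paths modulo
equality of endpoints and of holonomy. Given $\gamma\in G$, take a foliated
chart $U$ at its final point $r(\gamma)$ and a foliated chart $U'$ at its
initial point, with coordinates $(x,y)$ and $(x',y)$ in which the holonomy
$h_\gamma$ is the identity. Then $(x,x',y)$ is a chart on $G$. A leafwise
half-density $k\in C_c^\infty(G,|T\cG|^{1/2})$ is a finite sum of terms
$k(x,x',y)|dx|^{1/2}|dx'|^{1/2}$ with compact support in such charts. The
operator $R(k)$ is linear in $k$, and for one such term it acts from $U'$ to $U$
by
\[
R(k)u(x,y)=\int k(x,x',y)\,u(x',y)\,dx'.
\]
For $f\in C_c^\infty(\RR)$ let $U_f=\int f(\tau)e^{i\tau P}d\tau$.

\begin{prop}\label{p:existence}
The operators $R(k)U_f$ belong to the trace class, and
$\theta_k:f\mapsto\tr R(k)U_f$ is a distribution on $\RR$.
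\end{prop}

Let $G_{\cF_N}$ be the set of $(\gamma,\nu)\in G\times\tilde N^*\cF$ with
$r(\gamma)=\pi(\nu)$, and let $\pi_G$ be its projection to $G$. It has
coordinates $(x,x',z)$, in which $\nu=(x,z)$ and $dh_\gamma^*\nu=(x',z)$. Put
\[
\cZ_t=\{(\gamma,\nu)\in G_{\cF_N}: f_t\nu=dh^*_\gamma\nu\},\qquad
S\cZ_t=\cZ_t\cap\{\sigma_P(\nu)=1\}.
\]
We call $t$ a {\bf relative period} if $\cZ_t\neq\varnothing$.

\begin{thm}\label{t:relation}
If no point of $\cZ_t$ lies over $\supp k$, then $\theta_k$ is smooth near $t$.
\end{thm}

Near any of its points, $\cZ_t$ is given by $x'=X_t(x,z)$ and $\Phi_t(z)=z$. It
is therefore parametrized by $x$ and by $z\in\Fix\Phi_t$. In these terms
\cite[Definition~5]{K} reads as follows.

\begin{defn}
The flow is {\bf clean} on $\cZ_t$ if, near each point of $\cZ_t$, the set
$\Fix\Phi_t$ is a submanifold with tangent spaces $E=\ker(1-d\Phi_t)$.
\end{defn}

The kernel and the cokernel of $1-d\Phi_t$ are dual under $\omega$. This gives
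$E$ a canonical density \cite[Lemma 4.3]{DG}, which we write out. Complete a
basis $e=(e_i)$ of $E$ to a basis $(e,v)$ of $\RR^{2q}$, and choose vectors
$e^*_j$ with $\omega(e_i,e_j^*)=\delta_{ij}$. Then
\begin{equation}\label{e:mu}
d\mu_\cZ(e)=|\det(e,v)|^{1/2}\,|\det(e^*,(1-d\Phi_t)v)|^{-1/2}.
\end{equation}
Division by $d\sigma_P$ gives a density $d\mu_{S\cZ}$ on
$E\cap\ker d\sigma_P$. In the $x$ directions, a leafwise half-density
$k(x,x',z)$ on $G_{\cF_N}$ defines the density
\[
R_\cZ k=k(x,X_t(x,z),z)\,|\det\partial_xX_t(x,z)|^{1/2}\,|dx| .
\]
The product $R_\cZ k\,d\mu_{S\cZ}$ is a density on $S\cZ_t$, independent of the
charts.

\begin{thm}\label{t:main}
Suppose that $t$ is a relative period and that the flow is clean on $\cZ_t$. Let
$\cZ_j$ be the connected components of $S\cZ_t$, $d_j$ their dimensions and
$\sigma_j$ their Maslov indices (Section~\ref{s:maslov}). For every
$k\in C_c^\infty(G,|T\cG|^{1/2})$ we have, near $\tau=t$,
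\begin{equation}\label{e:main}
\theta_k(\tau)=\sum_j\int_{-\infty}^{+\infty}\alpha_j(s,k)\,e^{is(\tau-t)}ds .
\end{equation}
Only finitely many $\alpha_j$ are nonzero. They decrease rapidly as
$s\to-\infty$, and as $s\to+\infty$
\begin{gather}
\alpha_j(s,k)\sim\Bigl(\frac{s}{2\pi i}\Bigr)^{(d_j-p-1)/2}i^{-\sigma_j}
\sum_{r=0}^\infty\alpha_{j,r}(k)s^{-r},\label{e:expansion}\\
\alpha_{j,0}(k)=\frac1{2\pi}\int_{\cZ_j}e^{iS_t(\nu)}\,
R_\cZ\pi_G^*k\;d\mu_{S\cZ},\label{e:leading}
\end{gather}
where $\arg(s/2\pi i)=-\pi/2$.
\end{thm}

\begin{rem}\label{r:constants}
On $\cZ_t$ we have
$S_t(\nu)=\int_0^t\sub(P)(f_{-\tau}dh_\gamma^*\nu)\,d\tau$, so this is
\cite[Theorem 6]{K}, with two constants corrected. The arXiv text of \cite{K}
omits the factor $1/2\pi$ in \eqref{e:leading}, and its expression for
$\sigma_j$, which vanishes at $t=0$, differs from \eqref{e:sigma} below. Both
changes are necessary. Take $\RR^2/2\pi\ZZ^2$ foliated by points, $A=1+|D|^2$,
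$k=1$ and $t=0$. Poisson summation gives the leading term $2\pi s$, as does
Theorem~\ref{t:main}, while the printed constants give $-4\pi^2is$. Note also
that the sign in \eqref{e:flow} makes $e^{i\tau P}$ move waves along $f_\tau$.
With the opposite convention one must read $f_{-\tau}$ for $f_\tau$.
\end{rem}

We end this section with the two textbook expansions used in the proofs. An
{\bf amplitude} is a classical symbol $b\sim\sum_{r\ge0}\lambda^{-r}b_r$ in a
large parameter $\lambda$, supported in a fixed compact set. Any formal series
of this kind has an asymptotic sum. Amplitudes and phases may depend smoothly on
further parameters, and estimates are then locally uniform. For half-densities
on $M$, the symbol $O(\lambda^{-\infty})$ refers to the $L^2$ norm.
\medskip\par
(T1) {\em Action on an exponential} \cite[\S18]{Sh}. If $\phi$ is real and
$d\phi\ne0$ on $\supp b$, then
$A(be^{i\lambda\phi})\sim e^{i\lambda\phi}\sum_{r\ge0}\lambda^{2-r}A_rb$. The
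$A_r$ are differential operators, and
\[
A_0=a(d\phi),\qquad A_1=-i\cL_V+\sub(A)(d\phi).
\]
Here $V$ is the vector field with components $\partial_{(\xi,\eta)}a(d\phi)$,
and $\cL_V=V+\frac12\operatorname{div}V$ is the Lie derivative of
half-densities.
\medskip\par
(T2) {\em Stationary phase} \cite[Theorems 7.7.1 and 7.7.6]{H1}. Let $\Psi$ be
real. If it has no critical point on $\supp b$, then
$\int e^{i\lambda\Psi}b=O(\lambda^{-\infty})$. If its critical points near
$\supp b$ form a connected manifold $C$ with $\ker\Psi''=TC$, then
\[
\int e^{i\lambda\Psi}b\sim
\Bigl(\frac{2\pi}\lambda\Bigr)^{\frac12\operatorname{codim}C}
e^{i\lambda\Psi(C)+\frac{i\pi}4\sgn\Psi''}\sum_{r\ge0}c_r\lambda^{-r},
\qquad c_0=\int_Cb_0\,d\mu_\Psi .
\]
The $c_r$ depend linearly on the jets of $b$ along $C$. If $e$ is a basis of
$TC$ and $(e,n)$ is a basis of the ambient space, then
\[
d\mu_\Psi(e)=|\det(e,n)|\,|\det\Psi''(n_i,n_j)|^{-1/2}.
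\]
The reference treats an isolated critical point depending on parameters. The
form above follows by taking coordinates along $C$ as parameters.

\section{Reduction to plane waves}\label{s:reduction}
Let $U,U'$ be a pair of charts as above. Let $b(x,y,\eta)$ be a classical symbol
of order zero with compact support in $U$, and let $c\in C_c^\infty(U')$. We call
\begin{equation}\label{e:K}
Ku=(2\pi)^{-q}\int(u,ce^{iy\eta})\,be^{iy\eta}\,d\eta
=b(x,y,D_y)\int\overline{c(x',y)}\,u(x',y)\,dx'
\end{equation}
an {\bf elementary operator}, with symbol $k_K=b_0\bar c$. If $b$ does not
depend on $\eta$, then $K=R(b\bar c)$. We say that $K$ is {\bf concentrated}
near $(x_0,x_0',y_0,\eta_0)\in G_{\cF_N}$ if $b$ is supported near $(x_0,y_0)$,
$c$ is supported near $(x_0',y_0)$, and $b$ has order $-\infty$ outside a narrow
cone about $\eta_0$. By the change of variables formula for $b(x,y,D_y)$
\cite[\S4]{Sh}, these notions do not depend on the choice of the coordinates
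$y$. We regard $b$ as an amplitude in $\lambda=|\eta|$, with $\eta/|\eta|$ as a
parameter.

\begin{lem}\label{l:trace}
If $K$ is elementary, then $KU_f$ is of trace class, and
\begin{equation}\label{e:trace}
\tr KU_f=(2\pi)^{-q}\int\Bigl(\int f(\tau)I(\tau,\eta)\,d\tau\Bigr)d\eta,
\end{equation}
where $I(\tau,\eta)=\bigl(e^{i\tau P}(be^{iy\eta}),ce^{iy\eta}\bigr)$. The trace
norm is bounded by a product of seminorms of $b$, $c$ and $f$.
\end{lem}

\begin{proof}
We claim that $\|U_f^*(ce^{iy\eta})\|=O(|\eta|^{-N})$ for all $N$, all $f$ and
all amplitudes $c$. This is clear for $N=0$. By (T1) there is an amplitude $c'$
with
\[
ce^{iy\eta}=A(\sigma_P^{-2}ce^{iy\eta})+|\eta|^{-1}c'e^{iy\eta}
+O(|\eta|^{-\infty}).
\]
Since $U_f^*A=-U_{f''}^*$ and $\sigma_P^{-2}$ has degree $-2$, the claim follows
by induction on $N$. For each $N$ only finitely many derivatives of $c$ and $f$
are used. Thus
\[
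KU_f=(2\pi)^{-q}\int\bigl(\,\cdot\,,U_f^*(ce^{iy\eta})\bigr)\,be^{iy\eta}\,d\eta
\]
is an integral of rank one operators that converges in trace norm. Taking the
trace under the integral gives \eqref{e:trace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:existence}]
By a partition of unity we may assume that $k$ is supported in a small cube of a
chart. Its Fourier series in $x'$ gives
\begin{equation}\label{e:series}
k=\sum_{l\in\ZZ^p}b^{(l)}(x,y)\,\overline{c^{(l)}(x',y)},\qquad
c^{(l)}=\psi(x',y)e^{ilx'},
\end{equation}
where $\psi$ is a cutoff with small support, equal to one on $\supp k$. Every
seminorm of $b^{(l)}$ decreases rapidly in $l$, and every seminorm of $c^{(l)}$
grows polynomially. So Lemma~\ref{l:trace} can be applied term by term.
\end{proof}

The same decomposition localizes the two theorems. Let $\theta_K$ be the
distribution \eqref{e:trace}, and let $\rho\in C_c^\infty(\RR)$ equal one near
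$t$. Then
\begin{equation}\label{e:alpha}
\rho\,\theta_K=\int\alpha_K(s)e^{is(\tau-t)}ds,\qquad
\alpha_K(s)=\frac1{2\pi}\langle\theta_K,\rho\,e^{-is(\tau-t)}\rangle,
\end{equation}
so the problem is to find the asymptotics of $\alpha_K$. Split the $b^{(l)}$
further by a finite conic partition of unity in $\eta$. This writes $R(k)$ as a
finite sum of series of elementary operators, whose symbols add up to
$\pi_G^*k$. The points $(\gamma,\nu)$ with $\gamma\in\supp k$ and
$\sigma_P(\nu)=1$ form a compact set. Given any open cover of this set, we can
therefore take the cubes and cones so small that each series is concentrated in
one member of the cover.

The neighborhoods chosen below depend only on the flow and the charts. An
expansion to a given order uses finitely many terms of (T1) and (T2), so its
coefficients and remainder are bounded by a product of seminorms of $b$ and $c$.
Such expansions can be summed over $l$. It is thus enough to study $\alpha_K$
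when $K$ is concentrated as close as we like to a given point.

\section{Propagation of plane waves}\label{s:waves}
By a {\bf transverse phase} we mean a real function $\phi(y)$ on a foliated
chart with $d\phi\ne0$. Its ray map is $g_\tau(m)=\pi f_\tau(d\phi(m))$. A time
$\tau$ is {\bf regular} for $\phi$ at $m_0$ if $dg_\tau(m_0)$ is invertible. In
that case put $\phi_\tau=\phi\circ g_\tau^{-1}$ near $g_\tau(m_0)$. Then
\begin{equation}\label{e:eikonal}
d\phi_\tau\circ g_\tau=f_\tau\circ d\phi,\qquad
\dot\phi_\tau=\sigma_P(d\phi_\tau)>0 .
\end{equation}
The first identity holds because the flow preserves $\eta\,dy$, and it shows
that $\phi_\tau$ is again a transverse phase. The second follows on
differentiating $\phi_\tau\circ g_\tau=\phi$ in $\tau$ and using Euler's
identity.

For the plane phase $\phi=y\eta$ we write $\phi_\tau=\chi(\tau,y,\eta)$. This
function is homogeneous of degree one in $\eta$. If
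$\Phi_\tau(w,\eta)=(y,\eta')$, then $\chi=w\eta$, and for fixed $\tau$ we have
$\eta'dy=\eta\,dw$. Hence $d\chi=\eta'dy+w\,d\eta$, that is,
\begin{equation}\label{e:generating}
\Phi_\tau(\chi_\eta,\eta)=(y,\chi_y).
\end{equation}

We shall prove a propagation law of the form
\begin{equation}\label{e:law}
e^{i\tau P}(be^{i\lambda\phi})=b^\tau e^{i\lambda\phi_\tau}
+O(\lambda^{-\infty}),\qquad g_\tau^*b_0^\tau=i^\kappa e^{iS_\tau(d\phi)}b_0,
\end{equation}
where $b^\tau$ is an amplitude supported in $g_\tau(\supp b)$, $\kappa$ is an
integer, and $g_\tau^*$ is the pull-back of half-densities. Put
$\nu=d\phi(x,w)$ and $g_\tau(x,w)=(X_\tau(\nu),y)$. By \eqref{e:triangular}, $y$
does not depend on $x$, so the formula for the leading term reads
\begin{equation}\label{e:law2}
b_0^\tau(X_\tau(\nu),y)=i^\kappa e^{iS_\tau(\nu)}
|\det\partial_xX_\tau(\nu)|^{-1/2}
\Bigl|\det\frac{\partial w}{\partial y}\Bigr|^{1/2}b_0(x,w).
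\end{equation}

\begin{lem}\label{l:short}
If $g_\tau$ embeds a neighborhood of $\supp b$ for all $|\tau|\le\varepsilon$,
where $\varepsilon>0$, then \eqref{e:law} holds for these $\tau$ with
$\kappa=0$.
\end{lem}

\begin{proof}
Let $D_\tau=-i\partial_\tau$. We first solve
$(D_\tau^2-A)u=O(\lambda^{-\infty})$ with $u=b^\tau e^{i\lambda\phi_\tau}$. Put
$W=(\partial_{(\xi,\eta)}\sqrt a)(d\phi_\tau)$, so that the rays have velocity
$-W$. By \eqref{e:eikonal}, $\ddot\phi_\tau=W\dot\phi_\tau$, and the field in
(T1) is $V=2\dot\phi_\tau W$. Therefore
$\cL_V=2\dot\phi_\tau\cL_W+\ddot\phi_\tau$, and (T1) gives
\begin{gather*}
(D_\tau^2-A)u\sim e^{i\lambda\phi_\tau}\sum_{r\ge1}\lambda^{2-r}L_rb^\tau,\\
L_1=-2i\dot\phi_\tau\bigl(\partial_\tau-\cL_W-i\sub(P)(d\phi_\tau)\bigr),
\end{gather*}
with differential operators $L_r$. The equations
$L_1b^\tau_r=-\sum_{j=1}^rL_{j+1}b^\tau_{r-j}$ are linear ordinary differential
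equations along the rays. Solve them with the initial values $b_r$ and take an
asymptotic sum. The resulting $b^\tau$ has the required support and leading
term.

It remains to show that $u(\tau)=e^{i\tau P}u(0)+O(\lambda^{-\infty})$. Put
$v=(D_\tau-P)u$. Since $D_\tau(e^{i\tau P}v)=e^{i\tau P}(D_\tau^2-A)u$, we have
\begin{equation}\label{e:v}
v(\tau)=e^{-i\tau P}v(0)+O(\lambda^{-\infty}).
\end{equation}
We compare the time frequencies of the two sides. Multiply \eqref{e:v} by a
nonzero $\beta\in C_c^\infty(-\varepsilon,\varepsilon)$ and take the Fourier
transform in $\tau$, with dual variable $s$. Choose $\delta>0$ such that
$\dot\phi_\tau\ge2\delta$ on $\supp u$.

For $s\le\delta\lambda$, integration by parts in $\tau$ shows that the
transforms of $\beta u$ and $\beta D_\tau u$ are $O((\lambda+|s|)^{-\infty})$ in
$C^\infty(M)$. The identity $\|Pu\|^2=(Au,u)$ shows that
$P:C^\infty(M)\to L^2(M)$ is continuous. So the transform of $\beta v$ obeys the
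same bound in $L^2(M)$.

For $s\ge\delta\lambda$, the transform of $\beta e^{-i\tau P}v(0)$ is
$\hat\beta(s+P)v(0)$. This is $O(s^{-\infty})$, because $P\ge0$ and
$\|v(0)\|=O(\lambda)$.

Plancherel's theorem now gives
$\|\beta\|_{L^2}\|v(0)\|=O(\lambda^{-\infty})$, and so
$v=O(\lambda^{-\infty})$ by \eqref{e:v}. Integrating
$D_\tau(e^{-i\tau P}u)=e^{-i\tau P}v$ finishes the proof.
\end{proof}

Cover $M$ by finitely many open sets, each relatively compact in a foliated
chart. The ray map of a plane phase $y\eta$ depends only on $\eta/|\eta|$, and
$g_0$ is the identity. By compactness we can fix $\varepsilon>0$ such that, for
$|\tau|\le\varepsilon$ and all $\eta\neq0$, this map embeds each of the sets
into its chart. The next statement allows any caustics between the regular
times.

\begin{prop}\label{p:long}
Let $t\in\RR$ and let $N>|t|/\varepsilon$ be an integer. Suppose that the times
$jt/N$, $1\le j\le N$, are regular for $\phi$ at $m_0$. Then there is an integer
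$\kappa$ such that \eqref{e:law} holds for $\tau$ near $t$ and $b$ supported
near $m_0$. If $\phi$ depends on a parameter and the hypothesis holds at one
value, the conclusion holds uniformly near that value.
\end{prop}

\begin{proof}
The law \eqref{e:law} can be iterated: ray maps compose, the quantities $S_\tau$
and $\kappa$ add, and $e^{i\tau P}$ preserves the size of the errors. We may
therefore assume $N=1$ and work in one of the charts just fixed, with
$m_0=(x_0,y_0)$.

Take cutoffs with small supports such that $\psi_1=1$ near $y_0$ and $\psi_2=1$
near $\phi'(\supp\psi_1)$. For $y$ near $y_0$, Fourier inversion and integration
by parts in $w$ give, modulo $O(\lambda^{-\infty})$,
\[
e^{i\lambda\phi(y)}=\Bigl(\frac\lambda{2\pi}\Bigr)^q\iint
e^{i\lambda(y\eta-w\eta+\phi(w))}\psi_1(w)\psi_2(\eta)\,dw\,d\eta .
\]
Multiply by $b$ and apply Lemma~\ref{l:short} to each plane wave
$be^{i\lambda y\eta}$, calling the new amplitude $b^{\tau,\eta}$. Modulo
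$O(\lambda^{-\infty})$,
\[
e^{i\tau P}(be^{i\lambda\phi})=\Bigl(\frac\lambda{2\pi}\Bigr)^q\iint
e^{i\lambda(\chi(\tau,y,\eta)-w\eta+\phi(w))}\,
b^{\tau,\eta}\,\psi_1\psi_2\,dw\,d\eta .
\]
The critical points are given by $\eta=\phi'(w)$ and $w=\chi_\eta(\tau,y,\eta)$.
By \eqref{e:generating}, this says that the rays of $\phi$ from the plaque $w$
reach the plaque $y$ at time $\tau$. The critical value is
$\phi(w)=\phi_\tau(y)$, and the Hessian is
\begin{equation}\label{e:Q}
Q_\tau=\begin{pmatrix}\phi''&-1\\-1&\chi_{\eta\eta}\end{pmatrix}.
\end{equation}
Differentiating $w=\chi_\eta(\tau,y,\phi'(w))$ gives
$(1-\chi_{\eta\eta}\phi'')\,\partial w/\partial y=\chi_{\eta y}$, whence
\begin{equation}\label{e:detQ}
|\det Q_\tau|\,\Bigl|\det\frac{\partial w}{\partial y}\Bigr|
=|\det\chi_{\eta y}|\neq0 .
\end{equation}
So the critical point is nondegenerate, and it is unique when the supports are
small and $\tau$ is near $t$. By (T2) the integral has the form
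$b^\tau e^{i\lambda\phi_\tau}+O(\lambda^{-\infty})$, where
\[
b_0^\tau=e^{\frac{i\pi}4\sgn Q_\tau}|\det Q_\tau|^{-1/2}\,b_0^{\tau,\eta}
\]
at the critical point. There $\phi$ and the plane phase $y\eta$ have the same
rays from the plaque $w$. Hence all terms of $b^\tau$ vanish outside
$g_\tau(\supp b)$. For the same reason $b_0^{\tau,\eta}$ is given by
\eqref{e:law2} with the same $\nu$, with $\kappa=0$, and with $\chi_{\eta y}$ in
place of $\partial w/\partial y$. Now \eqref{e:detQ} yields \eqref{e:law2} for
$b_0^\tau$, with $\kappa=\frac12\sgn Q_t$.
\end{proof}

\section{The case of an elementary operator}\label{s:local}
We first express the density \eqref{e:mu} through the generating function. Let
$(\gamma,\nu)\in\cZ_t$, and suppose that $t$ is regular for the plane phase
through $\nu$. Write $\chi$ in the chart $U'$, and let $H$ be the Hessian of
$\chi(t,y,\eta)-y\eta$ at the fixed point $z=(y,\eta)$:
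\begin{equation}\label{e:H}
H=\begin{pmatrix}\chi_{yy}&\chi_{y\eta}-1\\
\chi_{\eta y}-1&\chi_{\eta\eta}\end{pmatrix}.
\end{equation}

\begin{lem}\label{l:density}
The kernel of $H$ is $E$. If $e$ is a basis of $E$ and $(e,n)$ is a basis of
$\RR^{2q}$, then
\[
d\mu_\cZ(e)=|\det\chi_{\eta y}|^{1/2}\,|\det(e,n)|\,
|\det(n_i\cdot Hn_j)|^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $J(y,\eta)=(\eta,-y)$, so that $\omega(u,u')=u\cdot Ju'$. Let $T$ be the
differential of $(y,\eta)\mapsto(\chi_\eta,\eta)$. Then
$\det T=\det\chi_{\eta y}\ne0$, and $T$ is the identity on $\ker H$.
Differentiating \eqref{e:generating} gives $(1-d\Phi_t)T=JH$. Hence
$E=T\ker H=\ker H$.

Take $v=Tn$ in \eqref{e:mu}. Then $\det(e,v)=\det\chi_{\eta y}\det(e,n)$ and
$(1-d\Phi_t)v=JHn$. The matrix of $\omega$-products of $(e,n)$ with $(e^*,JHn)$
is block triangular, with diagonal blocks $1$ and $-(n_i\cdot Hn_j)$. Therefore
\[
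|\det(e,n)|\,|\det(e^*,JHn)|=|\det(n_i\cdot Hn_j)|,
\]
and substitution in \eqref{e:mu} gives the formula.
\end{proof}

\begin{prop}\label{p:local}
Let $t\in\RR$ and $(\gamma,\nu)\in G_{\cF_N}$, with $\sigma_P(\nu)=1$. Let $K$
be concentrated close enough to $(\gamma,\nu)$, and let $\rho$ be supported
close enough to $t$.

{\rm(a)} If $(\gamma,\nu)\notin\cZ_t$, then $\alpha_K(s)=O(|s|^{-\infty})$.

{\rm(b)} Suppose that the flow is clean on $\cZ_t$ and that $(\gamma,\nu)$ lies
in a component of $S\cZ_t$ of dimension $d$. Then $\alpha_K$ decreases rapidly
as $s\to-\infty$, and as $s\to+\infty$
\begin{gather*}
\alpha_K(s)\sim\Bigl(\frac s{2\pi i}\Bigr)^{(d-p-1)/2}i^{-\sigma}
\sum_{r\ge0}\alpha_{K,r}s^{-r},\\
\alpha_{K,0}=\frac1{2\pi}\int_{S\cZ_t}e^{iS_t}R_\cZ k_K\,d\mu_{S\cZ},
\end{gather*}
with an integer $\sigma$ that does not depend on $K$.
\end{prop}

\begin{proof}
{\em Choice of coordinates.} Let $\nu=(x_0,0,\eta_0)$ and fix
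$N>|t|/\varepsilon$. In both charts replace $y$ by
$y+\delta|y|^2\eta_0/(2|\eta_0|^2)$, with $\delta\in\RR$. In the old
coordinates the new plane phase through $\nu$ is $y\eta_0+\delta|y|^2/2$. A time
$\tau$ is regular for it exactly when $\det(Y_1+\delta Y_2)\neq0$, where
$(Y_1\ Y_2)$ is the upper block row of $d\Phi_\tau$. This row has full rank, and
$Y_1Y_2^T$ is symmetric because $d\Phi_\tau$ is symplectic. Hence
\[
(Y_1+iY_2)(Y_1+iY_2)^*=Y_1Y_1^T+Y_2Y_2^T>0,
\]
so $\det(Y_1+\delta Y_2)$ is a nonzero polynomial in $\delta$. For all but
finitely many $\delta$, the times $jt/N$ are therefore all regular. We fix such
a $\delta$.

Proposition~\ref{p:long} now gives
\begin{equation}\label{e:I}
I(\tau,\eta)=(b^\tau e^{i\chi},ce^{iy\eta})+O(|\eta|^{-\infty})
\end{equation}
for $\tau$ near $t$. We may take $b^\tau$ to vanish for $|\eta|\le1$ and outside
a narrow cone about $\eta_0$. All $\tau$-derivatives of the remainder grow at
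most polynomially in $\eta$, since $\|P^ju\|^2=(A^ju,u)$. By interpolation
between derivatives they are all $O(|\eta|^{-\infty})$. So the remainder
contributes a smooth function to $\theta_K$ and $O(|s|^{-\infty})$ to
$\alpha_K$.

\smallskip
{\em Proof of {\rm(a)}.} The two waves in \eqref{e:I} are located near the
distinct covectors $f_t\nu$ and $dh_\gamma^*\nu$, scaled by the common factor
$|\eta|/|\eta_0|$. Either their supports are disjoint, or the difference of
their phases has no critical point on the common support. Thus
$I=O(|\eta|^{-\infty})$, and $I$ is treated like the remainder.

\smallskip
{\em Proof of {\rm(b)}.} Both waves now lie in $U'$. Put
$B(\tau,y,\eta)=\int b^\tau\bar c\,dx'$. By \eqref{e:trace} and \eqref{e:alpha},
modulo $O(|s|^{-\infty})$,
\[
\alpha_K(s)=(2\pi)^{-q-1}\iiint e^{i(\chi-y\eta-s(\tau-t))}\rho B\,
d\tau\,dy\,d\eta .
\]
By \eqref{e:eikonal}, $\chi_\tau$ is positive and comparable to $|\eta|$. Unless
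$s$ is positive and comparable to $|\eta|$, integration by parts in $\tau$ gains
any power of $|s|+|\eta|$. This settles the case $s\to-\infty$. For
$s\to+\infty$ we replace $\eta$ by $s\eta$ and insert a cutoff
$\psi\in C_c^\infty(\RR^q\setminus0)$ equal to one on a large annulus:
\begin{gather}
\alpha_K(s)=\frac{s^q}{(2\pi)^{q+1}}\iiint e^{is\Psi}\rho(\tau)\psi(\eta)
B(\tau,y,s\eta)\,d\tau\,dy\,d\eta+O(s^{-\infty}),\label{e:integral}\\
\Psi=\chi(\tau,y,\eta)-y\eta-(\tau-t).\notag
\end{gather}
By \eqref{e:eikonal} and \eqref{e:generating}, $(\tau,z)$ is critical for $\Psi$
exactly when $\Phi_\tau(z)=z$ and $\sigma_P(z)=1$. Since $\Fix\Phi_t$ is conic,
the critical points with $\tau=t$ form a manifold $C$, of dimension $d-p$. On it
$\chi=\eta\chi_\eta=y\eta$, so $\Psi=0$.

We compute $\Psi''$ on $C$. Its $zz$ block is $H$, and its $\tau z$ block is the
linear form $\ell=d_z\chi_\tau$. On $\Fix\Phi_t$ we have $\chi_\tau=\sigma_P$,
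so $\ell=d\sigma_P$ on $E$. Let $e'$ be a basis of $TC=E\cap\ker\ell$. The
radial vector $e''=(0,\eta)$ lies in $E$, and $\ell(e'')=1$. Complete $(e',e'')$
to a basis of $\RR^{2q}$ by vectors $n_i\in\ker\ell$. In the basis
$(e';\partial_\tau,e'';n)$,
\[
\Psi''=0\oplus\begin{pmatrix}\chi_{\tau\tau}&1\\1&0\end{pmatrix}
\oplus(n_i\cdot Hn_j).
\]
The middle block has determinant $-1$ and signature zero. By
Lemma~\ref{l:density},
\begin{equation}\label{e:hessian}
\ker\Psi''=TC,\qquad\sgn\Psi''=\sgn H,\qquad
d\mu_\Psi=|\det\chi_{\eta y}|^{-1/2}d\mu_{S\cZ}.
\end{equation}
The first equality and the implicit function theorem show that all critical
points near $(t,0,\eta_0)$ lie in $C$. So (T2) applies to \eqref{e:integral}
once the supports are small.

On $C$, formula \eqref{e:law2} and the substitution $x'=X_t(x,z)$ give
\begin{align*}
B_0(t,z)&=i^\kappa|\det\chi_{\eta y}|^{1/2}\int e^{iS_t}\,b_0(x,z)\,
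\overline{c(X_t(x,z),y)}\,|\det\partial_xX_t|^{1/2}dx\\
&=i^\kappa|\det\chi_{\eta y}|^{1/2}\int_xe^{iS_t}R_\cZ k_K .
\end{align*}
The factor $|\det\chi_{\eta y}|^{1/2}$ cancels against \eqref{e:hessian}. As
$C$ has codimension $2q+1-d+p$, (T2) yields a full expansion, in integer steps,
with the leading term
\[
\Bigl(\frac s{2\pi}\Bigr)^{(d-p-1)/2}e^{\frac{i\pi}4(\sgn H+2\kappa)}\,
\frac1{2\pi}\int_{S\cZ_t}e^{iS_t}R_\cZ k_K\,d\mu_{S\cZ}.
\]
This is the assertion, with
\begin{equation}\label{e:sigma}
\sigma=-\tfrac12\,(\sgn H+2\kappa+d-p-1).
\end{equation}
The number $\sigma$ is an integer because $H$ has rank $2q-(d-p+1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:relation} and~\ref{t:main}]
Decompose $R(k)$ as in Section~\ref{s:reduction}, using finitely many of the
neighborhoods given by Proposition~\ref{p:local} and one cutoff $\rho$ that
suits them all. Part (a) gives Theorem~\ref{t:relation}.

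For Theorem~\ref{t:main}, take the neighborhoods so small that those of type (a)
miss $S\cZ_t$ and those of type (b) meet only one component. Let $\alpha_j$ be
the sum of the $\alpha_K$ of type (b) attached to $\cZ_j$, and add the rapidly
decreasing terms of type (a) to any one $\alpha_j$. Then \eqref{e:main} follows
from \eqref{e:alpha}. By Lemma~\ref{l:maslov} below,
$i^{-\sigma}=i^{-\sigma_j}$ for every term attached to $\cZ_j$. Since the
symbols $k_K$ add up to $\pi_G^*k$, we obtain \eqref{e:expansion} and
\eqref{e:leading}.
\end{proof}

\section{Maslov indices}\label{s:maslov}
It remains to describe \eqref{e:sigma} geometrically. Fix
$(\gamma,\nu)\in S\cZ_t$, the flow being clean. As in \cite{DG,K}, consider the
following Lagrangian subspaces of the normal space to $\cF_N$ at $\nu$:
\[
\Lambda_\tau=(d\Phi_\tau)^{-1}\{dy=0\},\qquad L=\{d\eta=0\}.
\]
Only $L$ depends on the coordinates. A time $\tau$ is regular for the plane
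phase through $\nu$ exactly when $\Lambda_\tau\cap L=0$. Call the coordinates
{\bf admissible} if this holds for $\tau=t$, so that $\chi$ and $H$ are defined.

Let $[\Lambda:L]$ be the intersection number of the curve $\Lambda_\tau$, run
from $0$ to $t$, with $L$. We recall its properties \cite{RS}. It is additive
under concatenation, and invariant under linear symplectic maps and under
homotopies that keep the ends transverse to $L$. For a generic curve it is the
sum of the signatures of the crossing forms $v\mapsto\omega(\dot v,v)$ on
$\Lambda_\tau\cap L$. Here $v$ is extended to a section of $\Lambda$, and the
dot is the derivative in the direction of travel.

In admissible coordinates, we define the {\bf Maslov index}
$\sigma(\gamma,\nu)$ by \eqref{e:sigma}, with $H$ from \eqref{e:H} and
$\kappa=[\Lambda:L]$.

\begin{lem}\label{l:maslov}
For the plane phase through $\nu$, the integer $\kappa$ constructed in
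Proposition~\ref{p:long} equals $[\Lambda:L]$. Modulo $4$, the index
$\sigma(\gamma,\nu)$ does not depend on the admissible coordinates, and it has a
constant value $\sigma_j$ on each component $\cZ_j$.
\end{lem}

\begin{proof}
The map $d\Phi_{jt/N}$ carries $L$ to the graph of $\phi''_{jt/N}$. By
additivity and invariance, it is enough to prove the first assertion for one
step of Proposition~\ref{p:long}, with $L$ the graph of $\phi''$. By
\eqref{e:generating},
$\Lambda_\tau=\{(\chi_{\eta\eta}\zeta,\zeta):\zeta\in\RR^q\}$, where
$\chi_{\eta\eta}$ is evaluated along the ray. Comparing with \eqref{e:Q}, we see
that $\Lambda_\tau\cap L=\ker Q_\tau$ and that the crossing form is the
restriction of $\dot Q_\tau$ to this kernel. The same is true for any path of
symmetric matrices in place of $\chi_{\eta\eta}$, so we may perturb the path to
a generic one with the same ends. Each crossing then changes $\sgn Q_\tau$ by
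twice the signature of its crossing form. At $\tau=0$ we have
$\chi_{\eta\eta}=0$, so $\sgn Q_0=0$. The intersection number of the step is
therefore half the final signature of $Q_\tau$, which is its contribution to
$\kappa$.

Next take two admissible systems of coordinates. Modify each as in the proof of
Proposition~\ref{p:local}, with a small $\delta$, so that all the times $jt/N$
become regular. This does not change $[\Lambda:L]$. Nor does it change $\sgn H$,
since $H$ varies continuously and its kernel has the fixed dimension $\dim E$.
Choose $K$ with $k_K\ge0$ and $k_K(\gamma,\nu)>0$, concentrated so closely that
$S_t$ is nearly constant on its support. Then $\alpha_{K,0}\ne0$. Computing the
leading term of the same function $\alpha_K$ in the two systems shows that they
give the same value of $i^{-\sigma}$.

Finally, admissible coordinates remain admissible at nearby points of $S\cZ_t$.
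In them $[\Lambda:L]$ is locally constant by homotopy invariance, and $\sgn H$
is locally constant because cleanness makes the rank of $H$ locally constant.
Hence $\sigma$ is constant modulo $4$ on each component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{K}
Yu.~A. Kordyukov.
\newblock The trace formula for transversally elliptic operators on Riemannian
foliations.
\newblock {\em St. Petersburg Math. J.}, 12:407--422, 2001.
\newblock Cited from arXiv:math/0001182.

\bibitem{CdV73}
Y.~Colin de Verdi\`ere.
\newblock Spectre du laplacien et longueurs des g\'eod\'esiques p\'eriodiques.
II.
\newblock {\em Compositio Math.}, 27:159--184, 1973.

\bibitem{Chaz}
J.~Chazarain.
\newblock Formule de Poisson pour les vari\'et\'es riemanniennes.
\newblock {\em Invent. Math.}, 24:65--82, 1974.

\bibitem{DG}
J.~J. Duistermaat and V.~Guillemin.
\newblock The spectrum of positive elliptic operators and periodic
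bicharacteristics.
\newblock {\em Invent. Math.}, 29:39--79, 1975.

\bibitem{noncom}
Yu.~A. Kordyukov.
\newblock Noncommutative spectral geometry of Riemannian foliations.
\newblock {\em Manuscripta Math.}, 94:45--73, 1997.

\bibitem{GU}
V.~Guillemin and A.~Uribe.
\newblock Circular symmetry and the trace formula.
\newblock {\em Invent. Math.}, 96:385--423, 1989.

\bibitem{CRR}
M.~Combescure, J.~Ralston, and D.~Robert.
\newblock A proof of the Gutzwiller semiclassical trace formula using coherent
states decomposition.
\newblock {\em Comm. Math. Phys.}, 202:463--480, 1999.

\bibitem{CdV07}
Y.~Colin de Verdi\`ere.
\newblock Spectrum of the Laplace operator and periodic geodesics: thirty years
after.
\newblock {\em Ann. Inst. Fourier}, 57:2429--2463, 2007.

\bibitem{Lax}
P.~D. Lax.
\newblock Asymptotic solutions of oscillatory initial value problems.
\newblock {\em Duke Math. J.}, 24:627--646, 1957.

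\bibitem{MF}
V.~P. Maslov and M.~V. Fedoriuk.
\newblock {\em Semi-Classical Approximation in Quantum Mechanics}.
\newblock Reidel, Dordrecht, 1981.

\bibitem{MMN}
A.~Martini, D.~M\"uller, and S.~Nicolussi Golo.
\newblock Spectral multipliers and wave equation for sub-Laplacians: lower
regularity bounds of Euclidean type.
\newblock arXiv:1812.02671.

\bibitem{CdV22}
Y.~Colin de Verdi\`ere.
\newblock A proof of a Melrose's trace formula.
\newblock arXiv:2205.08744.

\bibitem{Sh}
M.~A. Shubin.
\newblock {\em Pseudodifferential Operators and Spectral Theory}.
\newblock Second edition, Springer, Berlin, 2001.

\bibitem{H1}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer, Berlin, 1983.

\bibitem{RS}
J.~Robbin and D.~Salamon.
\newblock The Maslov index for paths.
\newblock {\em Topology}, 32:827--844, 1993.

\end{thebibliography}
\end{document}
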